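\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bs}{\mathsf{s}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tr}{\mathsf{T}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
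\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\interior}{int}

\title[North-South dynamics of mutation loops]{A characterization of North-South dynamics for mutation loops via sign stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a mutation loop of any quiver with at least two vertices has North-South dynamics with $\cX$-filling fixed points if and only if the loop and its inverse are uniformly sign-stable with cluster stretch factor greater than $1$. This extends a theorem of Ishibashi--Kano from punctured surfaces to all mutation classes, and proves their conjecture in a two-sided form. The assumption on the inverse is removed when the stretch factor has maximal algebraic degree. As an application, we compute the algebraic entropies of these loops without assuming the palindromicity conjecture.
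\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a theorem of Thurston \cite{Th88,FLP}, a pseudo-Anosov mapping class acts on the sphere of projective measured laminations with one attracting point and one repelling point, and all other orbits travel from the second to the first. On a punctured surface, shear coordinates express this action as a composite of tropical cluster transformations. The same formulas make sense for any quiver: a \emph{mutation loop} $\phi$ in the cluster modular group $\Gamma_\bs$ of a mutation class $\bs$ acts on the tropical cluster variety $X:=\cX_\bs(\bR^{\mathrm{trop}})\cong\bR^N$ and on the sphere $\bP X:=(X\setminus\{0\})/\bR_{>0}$ \cite{FG09}.

Ishibashi and Kano \cite{IK19} proposed \emph{sign stability} as a substitute for the pseudo-Anosov property in this setting. A loop $\phi$ is \emph{uniformly sign-stable} if every coordinate of every seed eventually has a constant non-zero sign along the forward orbits of non-zero rational points, the sign being the same for all these orbits. Then $\phi$ eventually acts on each such orbit by one matrix $E$, whose spectral radius $\lambda_\phi$ is the \emph{cluster stretch factor}. A point of $X$ is \emph{$\cX$-filling} if none of its coordinates vanishes in any seed.

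The main theorem of \cite{IK20a} concerns mapping classes of punctured surfaces. It states that three properties are equivalent: being generic pseudo-Anosov, being uniformly sign-stable, and having North-South (NS) dynamics with $\cX$-filling fixed points. The last two do not mention a surface, which led to the following conjecture.

\begin{conj}[{\cite[Appendix A]{IK20a}}]\label{conj}
For any mutation class $\bs$, a loop $\phi\in\Gamma_\bs$ is uniformly sign-stable with $\lambda_\phi>1$ if and only if it has NS dynamics on $\bP X$ with $\cX$-filling attracting and repelling points.
\end{conj}

As in \cite{IK19}, exchange matrices are skew-symmetric. We always assume $N\geq2$. (For $N=1$ the sphere has two points, and the identity has NS dynamics.)

\subsection{Sign stability and NS dynamics}
Our main result places no restriction on the mutation class.

\begin{thm}\label{thm:main}
For any mutation class $\bs$ and any $\phi\in\Gamma_\bs$, the following are equivalent:
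\begin{enumerate}
\item $\phi$ and $\phi^{-1}$ are uniformly sign-stable, and $\lambda_\phi>1$.
\item $\phi$ has NS dynamics on $\bP X$, with $\cX$-filling attracting and repelling points.
\end{enumerate}
In this case $\lambda_{\phi^{-1}}=\lambda_\phi$. The numbers $\lambda_\phi^{\pm1}$ are simple eigenvalues of $E$, and every other eigenvalue $\mu$ satisfies $\lambda_\phi^{-1}<|\mu|<\lambda_\phi$.
\end{thm}

On a surface, the condition on $\phi^{-1}$ comes for free, since the inverse of a generic pseudo-Anosov class is generic pseudo-Anosov.

The main step uses only forward time and a single mutation sequence. It passes from rational points to all real points.

\begin{thm}[Theorem \ref{thm:dyn}]\label{thm:intro-dyn}
Suppose that one representation path of $\phi$ is sign-stable on the rational points, with stretch factor $\lambda>1$. Then $\lambda$ is a simple, strictly dominant eigenvalue of $E$. There is an eigenvector $L$ such that for every $x\in X$, either $\lambda^{-m}\phi^m(x)$ converges to a positive multiple of $L$, or $\phi^m(x)$ tends to $0$ exponentially.
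\end{thm}

\subsection{The one-sided statement}
Theorem \ref{thm:main} proves the ``if'' part of Conjecture \ref{conj}. It also proves the ``only if'' part for loops conjugate to their inverses. In the following cases nothing has to be assumed about $\phi^{-1}$. Here $B$ denotes the initial exchange matrix.

\begin{thm}\label{thm:one}
Let $\phi\in\Gamma_\bs$ be uniformly sign-stable with $\lambda:=\lambda_\phi>1$.
\begin{enumerate}
\item If $\lambda$ has degree $N$ over $\bQ$, then $\phi$ has NS dynamics with $\cX$-filling attracting and repelling points.
\item If $\bs$ admits a reddening sequence, then $\phi$ has NS dynamics with an $\cX$-filling attracting point, provided that $E$ has no eigenvalue of modulus exactly $\lambda^{-1}$ on $\coker B$. The proviso holds if $\det B\neq0$, or if $\lambda$ is Galois conjugate to $\lambda^{-1}$.
\item If $\bs$ admits a reddening sequence and $\lambda$ has degree $\rank B$, then the conclusion of (1) holds.
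\end{enumerate}
\end{thm}

We do not prove Conjecture \ref{conj} in its one-sided form for every loop. By Theorem \ref{thm:main}, what remains open is exactly whether uniform sign stability with $\lambda_\phi>1$ always passes from $\phi$ to $\phi^{-1}$.

\subsubsection*{Relation to prior works}
The results of \cite{IK20a} were extended to surfaces with boundary in \cite{IK20b}, and sign stability of non-generic pseudo-Anosov classes was studied in \cite{Kan23}. These works rest on the topology of surfaces. Beyond surfaces, a Perron--Frobenius property of $E$ was proved in \cite[Theorem 3.12]{IK19}, and the Donaldson--Thomas transformations of acyclic quivers were analyzed in \cite{IK24} by means of representation theory.

Our guide is Thurston's use of the invariance of intersection numbers \cite{FLP}. Their role is played by a cocycle which records how tropical $F$-polynomials depend on the initial seed. This cocycle is not new. It appears in the mutation formula for the $E$-invariant of Derksen--Weyman--Zelevinsky \cite[Theorem 7.1]{DWZ10}, and in the formula of Cao--Fujita--Murakami \cite[Theorem 1.1]{CFM26} for the partial version of Cao's $F$-invariant \cite{Cao23}. What we add is a dynamical use of it. The cocycle is non-negative on positive cluster cones and non-positive on negative ones. Sign stability makes these two families of cones asymptotic to each other, so the two inequalities combine into a two-sided bound (Lemma \ref{lem:defect}).

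\subsection{The algebraic entropies}
Let $\cE^a_\phi$ and $\cE^x_\phi$ be the algebraic entropies of the cluster $\cA$- and $\cX$-transformations of $\phi$. They were computed in \cite{IK19} conditionally on a palindromicity conjecture for $E$, which was checked for punctured surfaces in \cite{IK20a}.

\begin{thm}\label{thm:entropy}
We have $\cE^a_\phi=\cE^x_\phi=\log\lambda_\phi$ in each of the following cases:
\begin{enumerate}
\item $\phi$ satisfies the conditions of Theorem \ref{thm:main}.
\item $\phi$ has a basic sign-stable representation path, and $\bs$ admits a reddening sequence.
\end{enumerate}
\end{thm}

\subsection*{Organization of the paper}
Section \ref{sec:trop} recalls tropical cluster varieties and the cocycle, and Section \ref{sec:ss} recalls sign stability. Section \ref{sec:dyn} describes the forward dynamics of a sign-stable path. Theorems \ref{thm:main}, \ref{thm:one} and \ref{thm:entropy} are proved in Sections \ref{sec:main}, \ref{sec:one} and \ref{sec:entropy}, respectively. Two lemmas from Section \ref{sec:dyn} are proved in Section \ref{sec:proofs}.

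\section{Tropical cluster varieties}\label{sec:trop}

\subsection{Coordinates and mutation loops}
Write $[a]_+:=\max\{a,0\}$. Let skew-symmetric integer matrices $B^t=(b^t_{jk})$ be attached to the vertices $t$ of the $N$-regular tree, related by matrix mutations. The space $X$ has a chart $x^t:X\to\bR^N$ for each $t$. If $t$ and $t'$ are joined by an edge labeled $k$, then
\begin{equation}\label{eq:mut}
x^{t'}_k=-x^t_k,\qquad x^{t'}_j=x^t_j+[\sgn(x^t_k)\,b^t_{jk}]_+\,x^t_k\quad(j\neq k).
\end{equation}
This is the convention of \cite{IK19}; the transposed one amounts to replacing $B^t$ by $-B^t$. For $\epsilon=\pm$, let $E^t_{k,\epsilon}\in GL_N(\bZ)$ be the linear map obtained by putting $\epsilon$ in place of $\sgn(x^t_k)$. Let $b^t_k$ be the $k$-th column of $B^t$. A direct computation gives
\begin{equation}\label{eq:kick}
x^{t'}=E^t_{k,\epsilon}\,x^t+[-\epsilon x^t_k]_+\,b^t_k,\qquad E^t_{k,\epsilon}B^t(E^t_{k,\epsilon})^\tr=B^{t'}.
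\end{equation}

We call the functions $x^t_k$ the \emph{coordinate functions}. Fix a vertex $t_0$, put $B:=B^{t_0}$, and identify $X$ with $\bR^N$ by $x^{t_0}$.

A mutation loop $\phi$ acts on $X$ as the composite of a sequence of mutations and permutations which takes $B$ to itself. Such a sequence is a \emph{representation path} of $\phi$. The action is a positively homogeneous piecewise-linear homeomorphism preserving $\bZ^N$. If $u$ is a coordinate function, so is $u\circ\phi$.

We say that $\phi$ has \emph{NS dynamics} if it fixes two distinct points $p^\pm\in\bP X$ such that $\phi^{\pm m}(p)\to p^\pm$ as $m\to\infty$, for all $p\neq p^\mp$.

\subsection{Cluster cones}
Put $\cC^\pm_s:=\{\pm x^s_k\geq0\text{ for all }k\}$ and $\cC^\pm:=\cC^\pm_{t_0}$. We use two known facts.

\begin{prop}[\cite{DWZ10,NZ12}]\label{prop:cones}
Let $s,t$ be any vertices.
\begin{enumerate}
\item Each $x^t_k$ is a linear function of $x^s$ on $\cC^+_s$ and on $\cC^-_s$, and does not vanish on their interiors.
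\item The change of chart from $s$ to $t$ is given by the same matrix on $\cC^+_s$ and on $\cC^-_t$.
\end{enumerate}
\end{prop}

Indeed, the coordinates at $t$ of the generators of $\cC^+_s$ are the columns of the $G$-matrix $G^{B^t;t}_s$, which is invertible with sign-coherent rows \cite[Theorem 1.7]{DWZ10}. The substitution $(x,B)\mapsto(-x,-B)$ preserves \eqref{eq:mut} and exchanges the positive and negative cones. This gives (1). Statement (2) is the identity $G^{B^t;t}_s=(G^{-B^s;s}_t)^{-1}$, obtained by combining the two identities of \cite[Theorem 1.2]{NZ12}.

\subsection{The intersection cocycle}
For an edge from $t$ to $t'$ labeled $k$, put $u:=x^t_k$ and define
\begin{equation}\label{eq:c}
c_{t,t'}(y,x):=[u(y)]_+[-u(x)]_+-[-u(y)]_+[u(x)]_+\qquad(x,y\in X).
\end{equation}
This equals $\pm u(y)u(x)$ if $u(y)u(x)<0$, and is zero otherwise. Since $c_{t',t}=-c_{t,t'}$, summing along paths defines $c_{s,t}$ for all vertices $s,t$, with $c_{r,s}+c_{s,t}=c_{r,t}$.

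\begin{prop}[cf.\ {\cite[Theorem 1.1]{CFM26}}]\label{prop:pos}
For all $s,t$ and all $x\in X$, we have $c_{s,t}(y,x)\geq0$ if $y\in\cC^+_s$, and $c_{s,t}(y,x)\leq0$ if $y\in\cC^-_s$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:cones} (1), $c_{s,t}(\cdot,x)$ is linear on $\cC^+_s$. So let $y$ be a generator of this cone. It corresponds to a cluster variable of the seed $s$, whose $g$-vector with respect to $t$ is $g=x^t(y)$. Let $F^t$ be its $F$-polynomial with respect to $t$. This polynomial has constant term $1$ \cite{DWZ10} and non-negative coefficients \cite{LS15}. For an edge from $t$ to $t'$ labeled $k$, we have
\[
(1+Y_k)^{-[-g_k]_+}F^t(Y)=(1+Y'_k)^{-[g_k]_+}F^{t'}(Y'),
\]
where $Y'$ is the $Y$-seed mutation of $Y$. This is \cite[Proposition 6.8 and Conjecture 6.10]{FZ07}, the latter proved in \cite{DWZ10}.

Let $F[\xi]$ be the maximum of $v\cdot\xi$ over the exponents $v$ of $F$. The max-plus tropicalization of the $Y$-seed mutation is \eqref{eq:mut}, so the identity above tropicalizes to
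\[
F^{t'}[x^{t'}(x)]-F^t[x^t(x)]=c_{t,t'}(y,x).
\]
Since $F^s=1$, we obtain $c_{s,t}(y,x)=F^t[x^t(x)]\geq0$. The substitution $(x,B)\mapsto(-x,-B)$ changes the sign of $c$ and gives the second assertion.
\end{proof}

\section{Sign stability}\label{sec:ss}

Let $\gamma$ be a representation path of $\phi$, and let $u_1,\dots,u_h$ be the coordinate functions at its successive mutations. The \emph{sign} of $\gamma$ at $x$ is $(\sgn u_i(x))_{i=1}^h$. Put
\[
\Omega^\can:=\interior\cC^+\cup\interior\cC^-,\qquad\Omega_\bQ:=\bR_{>0}\cdot(\bZ^N\setminus\{0\}).
\]

\begin{dfn}[\cite{IK19,IK20a}]
The path $\gamma$ is \emph{sign-stable on $\Omega\subset X\setminus\{0\}$} if there is $\epsilon\in\{+,-\}^h$ such that, for each $x\in\Omega$, the sign of $\gamma$ at $\phi^m(x)$ is $\epsilon$ for all large $m$. It is \emph{basic sign-stable} if this holds for $\Omega^\can$. The loop $\phi$ is \emph{uniformly sign-stable} if all its representation paths are sign-stable on $\Omega_\bQ$.
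\end{dfn}

The domain $\Omega_\bQ$ is the one used in \cite{Kan23}. By Proposition \ref{prop:cones} (1), sign stability on $\Omega_\bQ$ implies basic sign stability. Any coordinate function can be made one of the $u_i$ by inserting a round trip into $\gamma$. Hence the definition of uniform sign stability agrees with the description in the introduction, and does not depend on $t_0$.

Suppose that $\gamma$ is basic sign-stable with stable sign $\epsilon$. Define the \emph{defects}
\[
d_i(x):=[-\epsilon_iu_i(x)]_+\qquad(i=1,\dots,h).
\]
Iterating \eqref{eq:kick}, we obtain
\begin{equation}\label{eq:phi}
\phi(x)=Ex+\sum_id_i(x)\,b_i,\qquad\epsilon_iu_i(x)=\ell_i(x)+\sum_{j<i}\beta_{ij}\,d_j(x).
\end{equation}
Here $E\in GL_N(\bZ)$ satisfies $EBE^\tr=B$, the vectors $b_i$ lie in $\im B$, the $\beta_{ij}$ are constants, and the $\ell_i$ are non-zero linear forms with integer coefficients. The matrix $E$ is the \emph{stable presentation matrix}, and $\lambda_\phi:=\rho(E)$ is its spectral radius.

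By \eqref{eq:phi}, all defects vanish exactly on the cone $\cD:=\{\ell_i\geq0\text{ for all }i\}$, and $\phi=E$ there. The sign of $\gamma$ equals $\epsilon$ exactly on $\cD^\circ:=\{\ell_i>0\text{ for all }i\}$. The points whose forward orbits stay in $\cD$ form the closed convex cone
\[
\cS:=\bigcap_{m\geq0}E^{-m}\cD,\qquad E\cS\subset\cS.
\]

By Proposition \ref{prop:cones} (1), there is $n_0$ with $\phi^{n_0}(\cC^\pm)\subset\cS$. Moreover, there are $P^\pm\in GL_N(\bZ)$ with $P^\pm B(P^\pm)^\tr=B$ such that, for $m\geq n_0$,
\begin{equation}\label{eq:dual}
\phi^m=E^mP^\pm\quad\text{and}\quad\phi^{-m}=(P^\mp)^{-1}E^{-m}\qquad\text{on }\cC^\pm.
\end{equation}
The first formula defines $P^\pm$. For the second, note that $\phi^m$ is a change of chart followed by a permutation. So Proposition \ref{prop:cones} (2) shows that $\phi^m$ is given by the same matrix on $\cC^\mp$ and on $\phi^{-m}(\cC^\pm)$.

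\section{Dynamics of a sign-stable path}\label{sec:dyn}

In this section and in Section \ref{sec:proofs} we assume:
\begin{itemize}
\item[(H)] $\gamma$ is sign-stable on $\Omega^\can\cup(\cS\cap\Omega_\bQ)$, and $\lambda:=\rho(E)>1$.
\end{itemize}
This holds if $\gamma$ is sign-stable on $\Omega_\bQ$ and $\lambda>1$. The letter $K$ denotes a positive constant, independent of the point $x$ and of the time variables, which may change from line to line. We will prove the following.

\begin{thm}\label{thm:dyn}
Assume (H).
\begin{enumerate}
\item $\lambda$ is a simple eigenvalue of $E$, with an eigenvector $L\in\cD^\circ$. All other eigenvalues have smaller modulus.
\item There is a continuous, positively homogeneous function $f:X\to\bR_{\geq0}$ such that $\lambda^{-m}\phi^m(x)\to f(x)L$, uniformly on bounded sets.
\item For $x\in Z:=f^{-1}(0)$ and $m\geq0$, we have $|\phi^m(x)|\leq K(m+1)^N\lambda^{-m}|x|$.
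\end{enumerate}
In particular, $f>0$ on $\Omega_\bQ$, and $\gamma$ is sign-stable on $\Omega_\bQ$.
\end{thm}

\subsection{The invariant cone}
We use the Perron--Frobenius theorem for cones \cite[Chapter 1, Theorem 3.2]{BP94}. It says that if a linear map preserves a closed, pointed, convex cone with non-empty interior, then its spectral radius is an eigenvalue with an eigenvector in the cone. Moreover, no eigenvalue of the same modulus has a larger Jordan block.

\begin{lem}\label{lem:cone}
\begin{enumerate}
\item The cone $\cS$ is pointed and has non-empty interior.
\item Let $v\in\cS$ be an eigenvector of $E$ with eigenvalue $\nu>0$. If no Galois conjugate of $\nu$ has modulus greater than $\nu$, then $v\in\cD^\circ$.
\item The $\lambda$-eigenspace of $E$ is a line, spanned by some $L\in\cS\cap\cD^\circ$. No other eigenvalue is $\lambda$ times a root of unity.
\end{enumerate}
\end{lem}

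\begin{proof}
(1): The cone contains $\phi^{n_0}(\cC^+)$. The subspace $\cS\cap-\cS$ is rational, and all $\ell_i\circ E^m$ vanish on it. By (H) it is zero.

(2): Let $J:=\{i\mid\ell_i(v)=0\}$, and let $p$ be the minimal polynomial of $\nu$ over $\bQ$. Consider
\[
W:=\{w\in\ker p(E)\mid\ell_i(E^mw)=0\text{ for }i\in J,\ m\geq0\}.
\]
This is a rational $E$-invariant subspace containing $v$. On $W$, the map $E/\nu$ is diagonalizable over $\bC$ with eigenvalues in the closed unit disk, so its powers are bounded. Take a rational $w\in W$ close to $v$. Then $\nu^{-m}E^mw$ is close to $v$ for all $m\geq0$. Hence $w\in\cS$, and $u_i(\phi^m(w))=0$ for all $i\in J$ and $m\geq0$. By (H), $J=\emptyset$.

(3): Let $V$ be the $\lambda$-eigenspace. The Perron--Frobenius theorem gives a non-zero $L\in\cS\cap V=\cD\cap V$. By (2), the non-zero points of this cone lie in $\cD^\circ$, so they form an open and closed subset of $V\setminus\{0\}$. If $\dim V\geq2$, then $V\subset\cS$ by connectedness, contrary to (1).

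Finally, the $q$-th iterate of $\gamma$ satisfies (H), with matrix $E^q$ and the same cone $\cS$. So the $\lambda^q$-eigenspace of $E^q$ is a line for every $q\geq1$.
\end{proof}

\subsection{Decay of the defects}
The next estimate is the key to the paper. It holds for all real points, including those whose signs never stabilize.

\begin{lem}[Proved in Section \ref{sec:proof1}]\label{lem:defect}
For all $x\in X$, $m\geq0$ and $i$, we have $d_i(\phi^m(x))\leq K\lambda^{-m}|x|$.
\end{lem}

Put $k_j:=\phi^{j+1}(x)-E\phi^j(x)$. Then Lemma \ref{lem:defect} and \eqref{eq:phi} give
\begin{gather}
\phi^m(x)=E^mx+\sum_{j<m}E^{m-1-j}k_j,\qquad|k_j|\leq K\lambda^{-j}|x|,\label{eq:duhamel}\\
\ell_i(\phi^m(x))\geq-K\lambda^{-m}|x|.\label{eq:almost}
\end{gather}

\begin{cor}\label{cor:slow}
If $\lambda^{-m}|\phi^{-m}(x)|\to0$ as $m\to\infty$, then $x\in\cS$.
\end{cor}

\begin{proof}
For $j\geq0$ we have $d_i(\phi^j(x))\leq K\lambda^{-j-m}|\phi^{-m}(x)|\to0$.
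\end{proof}

\begin{lem}[Proved in Section \ref{sec:proof2}]\label{lem:spec}
The eigenvalue $\lambda$ is simple, and it is the only eigenvalue of modulus $\lambda$.
\end{lem}

\begin{lem}\label{lem:saddle}
The cone $\cS$ contains no eigenvector of $E$ with eigenvalue $\nu\in(\lambda^{-1},\lambda)$.
\end{lem}

\begin{proof}
Let $v$ be such an eigenvector, and put $J:=\{i\mid\ell_i(v)=0\}$. Let $W$ be the common kernel of the forms $\ell_i\circ E^m$ for $i\in J$ and $m\geq0$. It is rational, $EW=W$, and a neighborhood of $v$ in $W$ lies in $\cD$.

Suppose that $E|_W$ has an eigenvalue of modulus greater than $\nu$. Let $w\in W$ be a small, non-zero real part of a corresponding eigenvector. Then $\nu^mE^{-m}(v\pm w)$ lies in that neighborhood for all $m\geq0$. Hence $\phi^{-m}(v\pm w)=E^{-m}(v\pm w)=O(\nu^{-m})$, and Corollary \ref{cor:slow} gives $v\pm w\in\cS$. Now divide $E^m(v\pm w)$ by $|E^mw|$ and pass to a limit along a subsequence. We obtain two opposite unit vectors in $\cS$, which is impossible.

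So $\rho(E|_W)\leq\nu<\lambda$. In particular $W\neq\bR^N$, so $J\neq\emptyset$. On the other hand, the conjugates of $\nu$ are eigenvalues of $E|_W$, so Lemma \ref{lem:cone} (2) gives $J=\emptyset$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
Part (1) follows from Lemmas \ref{lem:cone} and \ref{lem:spec}. Let $\ell$ be the linear form with $\ell\circ E=\lambda\ell$ and $\ell(L)=1$. By \eqref{eq:duhamel}, the convergence in (2) holds with
\begin{equation}\label{eq:f}
f(x):=\ell(x)+\sum_{j\geq0}\lambda^{-j-1}\ell(k_j).
\end{equation}
We have $f\geq0$ by \eqref{eq:almost}, because $\ell_i(L)>0$.

For (3), write $\bR^N=V_>\oplus V_\leq$. Here $V_>$ is the sum of the generalized eigenspaces of $E$ for eigenvalues of modulus $>\lambda^{-1}$, and $V_\leq$ is the sum of the others. Let $\pi_>$ and $\pi_\leq$ be the projections. The series
\[
y:=\pi_>x+\sum_{j\geq0}E^{-j-1}\pi_>k_j
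\]
converges, and $\ell(y)=f(x)$. By \eqref{eq:duhamel},
\[
\phi^m(x)-E^my=E^m\pi_\leq x+\sum_{j<m}E^{m-1-j}\pi_\leq k_j-\sum_{j\geq m}E^{m-1-j}\pi_>k_j.
\]
The right-hand side has norm at most $K(m+1)^N\lambda^{-m}|x|$. It therefore suffices to show that $y=0$ when $f(x)=0$.

Suppose that $f(x)=0$ and $y\neq0$. Let $\nu$ be the largest modulus of an eigenvalue occurring in $y$, so that $\lambda^{-1}<\nu<\lambda$. Let $V_\nu$ be the sum of the generalized eigenspaces for eigenvalues of modulus $\nu$. Any accumulation point of $E^my/|E^my|$ lies in $V_\nu$. It also lies in $\cS$, by \eqref{eq:almost} and the bound just obtained. Thus $\cS\cap V_\nu$ is a non-zero, pointed, invariant cone. The Perron--Frobenius theorem, applied in its linear span, gives an eigenvector in $\cS$ with eigenvalue $\nu$. This contradicts Lemma \ref{lem:saddle}.

Finally, the orbit of a non-zero integer point cannot tend to $0$. So $f>0$ on $\Omega_\bQ$, and these orbits eventually stay in $\cD^\circ$.
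\end{proof}

Note that $f\circ\phi=\lambda f$, so $\phi(Z)=Z$. Also $Z\neq\{0\}$. Otherwise the surjections $\phi^m$ of the sphere would converge uniformly to a constant map.

\begin{cor}\label{cor:ray}
Assume (H).
\begin{enumerate}
\item If $Z$ is a single ray, then $\phi$ has NS dynamics, with attracting point $[L]$ and repelling point $\bP Z$.
\item If $\phi$ is uniformly sign-stable, then $L$ is $\cX$-filling.
\item We have $L\in\im B$, and all eigenvalues of $E$ on $\coker B$ have modulus less than $\lambda$. On $\im B$, the eigenvalue $\lambda^{-1}$ is simple, and all other eigenvalues have greater modulus.
\end{enumerate}
\end{cor}

\begin{proof}
(1): We have $\phi^m\to[L]$ uniformly on compact subsets of $\bP X\setminus\bP Z$. If $\phi^{-m}(p)$ lies in such a subset for infinitely many $m$, then $p=\phi^m(\phi^{-m}(p))$ must equal $[L]$.

(2): The ray $[L]$ is the limit of every rational orbit, so it does not depend on $\gamma$. Apply Theorem \ref{thm:dyn} (1) to a path for which a given coordinate function is one of the $u_i$.

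(3): Suppose that $\lambda$ is an eigenvalue on $\coker B$. Then $\ell$ vanishes on $\im B$, which contains all the $k_j$. So $f=\ell$ by \eqref{eq:f}, contradicting $f\geq0$. Hence $\lambda$ is an eigenvalue on $\im B$. There $E$ preserves the symplectic form $(B\xi,B\eta)\mapsto\xi^\tr B\eta$, so its spectrum is invariant under $\mu\mapsto\mu^{-1}$.
\end{proof}

\section{Sign stability and North-South dynamics}\label{sec:main}

\begin{proof}[Proof of $(1)\Longrightarrow(2)$ in Theorem \ref{thm:main}]
Let $E'$ be the stable presentation matrix of $\phi^{-1}$. By \eqref{eq:dual} we have $E'=(P^-)^{-1}E^{-1}P^-$. Since $|\det E|=1$ and $\lambda=\rho(E)>1$, we get $\lambda':=\rho(E')>1$. So Theorem \ref{thm:dyn} applies to both $\phi$ and $\phi^{-1}$. Let $L'$ and $f'$ be the eigenvector and the function attached to $\phi^{-1}$.

Let $x\in Z\setminus\{0\}$. Theorem \ref{thm:dyn} (3), applied to $\phi^{-m}(x)\in Z$, gives
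\[
|x|\leq K(m+1)^N\lambda^{-m}|\phi^{-m}(x)|.
\]
So the backward orbit of $x$ is unbounded. Theorem \ref{thm:dyn} (3) for $\phi^{-1}$ then forces $f'(x)>0$. Hence $\phi^{-m}\to[L']$ uniformly on the compact set $\bP Z$. This set is non-empty and invariant, so $\bP Z=\{[L']\}$. By Corollary \ref{cor:ray}, $\phi$ has NS dynamics, and both $L$ and $L'$ are $\cX$-filling.

Since $L'\in Z$ and $\phi^m(L')=(\lambda')^{-m}L'$, Theorem \ref{thm:dyn} (3) gives $\lambda'\geq\lambda$. By symmetry, $\lambda'=\lambda$. The assertion on eigenvalues follows from Theorem \ref{thm:dyn} (1) for $E$ and $E'$.
\end{proof}

\begin{proof}[Proof of $(2)\Longrightarrow(1)$ in Theorem \ref{thm:main}]
Let $[L^+]$ and $[L^-]$ be the attracting and repelling points. Since $L^+$ is $\cX$-filling, $\phi$ agrees with a matrix $M\in GL_N(\bZ)$ on an open cone around $L^+$. We have $ML^+=\nu L^+$ with $\nu>0$.

We claim that $\nu$ is simple and strictly dominant. Otherwise there is $v\notin\bR L^+$ of one of two kinds:
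\begin{itemize}
\item $v$ is the real part of an eigenvector whose eigenvalue has modulus at least $\nu$;
\item $Mv=\nu v-L^+$, so that $\nu^mM^{-m}v=v+(m/\nu)L^+$.
\end{itemize}
In both cases, for small $s>0$, the ray through $M^{-m}(L^++sv)$ stays close to $[L^+]$ for all $m\geq0$. So the backward $\phi$-orbit of $[L^++sv]$ does not converge to $[L^-]$, a contradiction.

As $|\det M|=1$ and $N\geq2$, the claim gives $\nu=\rho(M)>1$. The same argument for $\phi^{-1}$ shows that $\phi^m(L^-)\to0$. Hence $L^-\notin\Omega_\bQ$, and every rational ray converges to $[L^+]$. Since $L^+$ is $\cX$-filling, $\phi$ is uniformly sign-stable, with $E=M$ and $\lambda_\phi=\nu>1$. The same applies to $\phi^{-1}$.
\end{proof}

\section{Removing the assumption on the inverse}\label{sec:one}

We now prove Theorem \ref{thm:one}. By Corollary \ref{cor:ray}, it is enough to show that $Z$ is a ray and, for parts (1) and (3), that this ray is $\cX$-filling.

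\subsection{Stretch factors of maximal degree}

\begin{lem}\label{lem:wall}
Assume (H) and $\det B\neq0$. Then no coordinate function takes both a positive and a negative value on $Z$.
\end{lem}

\begin{proof}
The vectors $a^t:=((B^t)^\tr)^{-1}x^t$ transform by the tropical exchange relations. By the positive Laurent phenomenon \cite{LS15}, each component of $a^{t'}$ is a maximum of linear functions of $a^t$. Put $a:=a^{t_0}$. It follows that each $a_j\circ\phi^m$ is convex in every chart, and so is the limit $a_j(L)f$ of $\lambda^{-m}a_j\circ\phi^m$.

Choose $j$ with $a_j(L)\neq0$. A concave, non-negative, positively homogeneous function on $\bR^N$ vanishes identically, whereas $f(L)=1$. So $a_j(L)>0$. Thus $f$ is convex, and $Z$ is a convex cone, in every chart.

Suppose that $x^t_k$ takes the values $1$ and $-1$ at two points of $Z$. Let $w$ be their sum in the chart $t$, so that $w_k=0$. By \eqref{eq:kick}, their sum in the adjacent chart $t'$ is $w+b^t_k$. The two charts agree on the hyperplane $x^t_k=0$. Hence $Z$ contains the segment $w+sb^t_k$, $0\leq s\leq1$, of the chart $t$.

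On this segment, the functions $a_j\circ\phi^m$ are convex in $s$, and they tend to $0$ uniformly by Theorem \ref{thm:dyn} (3). So their right derivatives at $s=1/2$ tend to $0$. The same then holds for the right derivative of $\phi^m$. But this derivative is the image of $b^t_k\neq0$ under a matrix in $GL_N(\bZ)$, hence a non-zero integer vector. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (1)]
The characteristic polynomial $\chi$ of $E$ is irreducible. The subspace $\im B$ is rational, invariant and contains $L$, so $\det B\neq0$. By Corollary \ref{cor:ray} (3), $\lambda^{-1}$ is a simple root of $\chi$, and all other roots have greater modulus. So \eqref{eq:dual} shows that, for a generic $z\in\cC^+$, the limit
\[
L^-:=\lim_{m\to\infty}\lambda^{-m}\phi^{-m}(z)
\]
exists and $P^-L^-$ is an eigenvector of $E$. By continuity $\phi(L^-)=\lambda^{-1}L^-$, so $L^-\in Z$.

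Since $\chi$ is irreducible, the entries of $L^-$ are linearly independent over $\bQ$. Every $x^t(L^-)$ is the image of $L^-$ under a matrix in $GL_N(\bZ)$. Hence $L^-$ is $\cX$-filling.

By Lemma \ref{lem:wall}, $u(x)u(L^-)\geq0$ for all $x\in Z$ and all coordinate functions $u$. Therefore $\phi$ is given on $Z$ by the integer matrix $M$ which gives it near $L^-$. As $ML^-=\lambda^{-1}L^-$, the characteristic polynomial of $M$ is $\chi$. Theorem \ref{thm:dyn} (3) now gives $Z\subset\bR L^-$, and Lemma \ref{lem:wall} excludes $-L^-$.
\end{proof}

This yields a criterion for NS dynamics which involves only two orbits and one polynomial. Recall that a \emph{Perron number} is a real algebraic integer greater than the moduli of its other conjugates.

\begin{cor}\label{cor:crit}
Suppose that $\phi$ has a basic sign-stable representation path, and that the characteristic polynomial of $E$ is the minimal polynomial of a Perron number $\lambda>1$. Then $\phi$ satisfies the conditions of Theorem \ref{thm:main}.
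\end{cor}

\begin{proof}
The left and right eigenvectors of $E$ for $\lambda$ have entries which are linearly independent over $\bQ$. Hence, for $w\in\cS\cap\Omega_\bQ$, the sequence $\lambda^{-m}E^mw$ converges to a non-zero eigenvector in $\cD$, on which no $\ell_i$ vanishes. So (H) holds. As in the preceding proof, $L$ is $\cX$-filling. By Theorem \ref{thm:dyn}, $\phi$ is uniformly sign-stable, and Theorem \ref{thm:one} (1) applies.
\end{proof}

\begin{ex}
Consider the quiver with two arrows $1\to3$, one arrow $1\to4$ and one arrow $2\to4$. It is wild and does not come from a surface. Let $\tau$ be the loop which mutates at $1,2,3,4$ in this order. By \cite{IK24}, this path is basic sign-stable, and $\lambda_\tau$ is the spectral radius of the Coxeter matrix. The Coxeter polynomial is
\[
t^4-2t^3-2t^2-2t+1=\bigl(t^2-(1+\sqrt5)t+1\bigr)\bigl(t^2-(1-\sqrt5)t+1\bigr).
\]
It is the minimal polynomial of the Salem number $\lambda_\tau=2.890\ldots$, which is an eigenvalue of $E$ by \cite[Theorem 3.12]{IK19}. By Corollary \ref{cor:crit}, $\tau$ has NS dynamics on the whole sphere $\bP X\cong S^3$, with $\cX$-filling fixed points.
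\end{ex}

\subsection{Mutation classes with a reddening sequence}
A \emph{reddening sequence} is a path from $t_0$ to a vertex $s$ with $\cC^+_s=\cC^-$. Its existence does not depend on $t_0$ \cite{Mul16}.

\begin{lem}\label{lem:red}
Suppose that $\bs$ admits a reddening sequence.
\begin{enumerate}
\item There is $K$ such that, for all $z\in\cC^-$, $x\in X$, $m\in\bZ$ and all coordinate functions $u$,
\[
u(\phi^m(z))\,u(x)\geq-K|z|\,|\phi^{-m}(x)|.
\]
\item If $\phi$ has a basic sign-stable representation path, then $\rho(E^{-1})=\rho(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Since $z\in\cC^+_s\cap\cC^-_{t_0}$, Proposition \ref{prop:pos} gives
\[
0\leq c_{s,t}(z,x)=c_{s,t_0}(z,x)+c_{t_0,t}(z,x)\leq c_{s,t_0}(z,x)\leq K|z||x|
\]
for every $t$. Comparing the two ends of an edge, we get $u(z)u(x)\geq-K|z||x|$, with $K$ independent of $u$. Apply this to $u\circ\phi^m$ and $\phi^{-m}(x)$.

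(2): Take $u=x^{t_0}_k$ and $x=\pm e_k$ in (1), where the $e_k$ are the standard basis vectors. We get $|\phi^m(z)|\leq K|z|\max_{k,\pm}|\phi^{-m}(\pm e_k)|$ for all $m\in\bZ$. Let $z$ run over the generators of $\cC^-$. By \eqref{eq:dual}, we obtain $\|E^m\|\leq K\|E^{-m}\|$ whenever $|m|\geq n_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:one} (2) and (3)]
Let $x\in Z$ and $z:=(-1,\dots,-1)$. For a coordinate function $u$, the number $u(\phi^{-m}(z))$ is a non-zero integer by Proposition \ref{prop:cones} (1). Since $\phi^m(x)\to0$, Lemma \ref{lem:red} (1) shows that
\begin{equation}\label{eq:agree}
u(\phi^{-m}(z))\,u(x)\geq0\quad\text{for all large }m.
\end{equation}
Apply this to $u_1,\dots,u_h$. It follows that $\phi(x)=Mx$, where $M$ is the matrix of $\phi$ on $\phi^{-m}(\cC^-)$ for large $m$. By \eqref{eq:dual}, $M=(P^+)^{-1}EP^+$.

So $\phi=M$ on $Z$, and Theorem \ref{thm:dyn} (3) gives $P^+Z\subset V_\leq$, with $V_\leq$ as in the proof of that theorem. By Lemma \ref{lem:red} (2), $E$ has no eigenvalue of modulus less than $\lambda^{-1}$. Under the proviso in (2), Corollary \ref{cor:ray} (3) shows that $V_\leq$ is a line in $\im B$. By \eqref{eq:agree} for $u=x^{t_0}_1,\dots,x^{t_0}_N$, the set $Z$ contains no pair of opposite non-zero vectors. So $Z$ is a ray $\bR_{\geq0}L^-$.

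The proviso is vacuous if $\det B\neq0$. Suppose that a Galois automorphism $\sigma$ sends $\lambda$ to $\lambda^{-1}$. If $\alpha$ were an eigenvalue on $\coker B$ with $\alpha\bar\alpha=\lambda^{-2}$, then $\sigma(\alpha)\sigma(\bar\alpha)=\lambda^2$. Both factors are eigenvalues on $\coker B$, which contradicts Corollary \ref{cor:ray} (3). This proves (2).

In case (3), the characteristic polynomial of $E$ on $\im B$ is irreducible and has $\lambda^{\pm1}$ as roots. So (2) applies, and $P^+L^-$ lies in no proper rational subspace of $\im B$. By \eqref{eq:kick}, $x^t(L^-)$ lies in no proper rational subspace of $\im B^t$. The $k$-th coordinate does not vanish identically on $\im B^t$, since this space contains $x^t(L)$ and $L$ is $\cX$-filling. Hence $x^t_k(L^-)\neq0$.
\end{proof}

\section{Algebraic entropies}\label{sec:entropy}

The \emph{algebraic entropy} of a birational map $\varphi$ of a torus is $\limsup_m\frac1m\log\deg\varphi^m$. For a basic sign-stable path, \cite[Theorem 1.1]{IK19} states that
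\[
\log\rho(E^{-1})\leq\cE^a_\phi\leq\log R,\qquad\log\rho(E)\leq\cE^x_\phi\leq\log R,
\]
where $R:=\max\{\rho(E),\rho(E^{-1})\}$. Loops involving permutations are reduced to that statement by taking a power.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
We have $\rho(E^{-1})=\rho(E)=\lambda_\phi$, by Theorem \ref{thm:main} in case (1) and by Lemma \ref{lem:red} (2) in case (2). So the upper and lower bounds coincide.
\end{proof}

\section{Proofs of lemmas in Section \ref{sec:dyn}}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:defect}}\label{sec:proof1}
Enumerate the pairs $(m,i)$, with $m\geq0$ and $1\leq i\leq h$, in lexicographic order by $n=0,1,\dots$. For the $n$-th pair, put
\[
\epsilon(n):=\epsilon_i,\qquad\delta_n:=d_i(\phi^m(x)),\qquad\alpha_n(y):=\ell_i(E^my).
\]
Define
\[
T_n(y,x):=\sum_{n'<n}\epsilon(n')\,\alpha_{n'}(y)\,\delta_{n'},
\]
which is linear in $y$. If $y\in\cS$, then \eqref{eq:c} shows that $T_n(y,x)$ is the value of the cocycle on the first $n$ mutations of the infinite iterate of $\gamma$.

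\smallskip
\noindent\textbf{Step 1: one-sided bounds.}
Let $z\in\cC^\pm$, $r\geq n_0$ and $y=\phi^r(z)$. Apply Proposition \ref{prop:pos} to the pair $(z,\phi^{-r}(x))$ along $r$ copies of $\gamma$ followed by $n$ further mutations. The first $r$ copies contribute at most $K|x|$ in absolute value, and the rest contributes $T_n(y,x)$. Hence
\begin{equation}\label{eq:oneside}
\pm T_n(y,x)\geq-K|x|\qquad\text{for all $n$ and $x$,}
\end{equation}
with $K$ depending on $y$. By linearity, \eqref{eq:oneside} holds for every $y\in p(E)Y^\pm$, where $Y^\pm:=\phi^{n_0}(\cC^\pm)$ and $p$ is any polynomial with non-negative coefficients.

\smallskip
\noindent\textbf{Step 2: two asymptotic vectors.}
We construct $y^\pm$ satisfying \eqref{eq:oneside} with the respective signs, together with $c>0$ and $0<\kappa<\lambda$, such that
\begin{equation}\label{eq:asymp}
\alpha_n(y^\pm)\geq c\lambda^m,\qquad|\alpha_n(y^+)-\alpha_n(y^-)|\leq K\kappa^m\qquad\text{for all large $n$.}
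\end{equation}
We use P\'olya's theorem \cite[Theorem 56]{HLP}: if a real polynomial $\eta(t)$ is positive on $[0,\infty)$, then $(1+t)^q\eta(t)$ has non-negative coefficients for all large $q$.

Write $\bR^N=V_\lambda\oplus V'\oplus V''$. Here $V_\lambda$ is the generalized $\lambda$-eigenspace, $V'$ corresponds to the other eigenvalues of modulus $\lambda$, and $V''$ to those of smaller modulus. The characteristic polynomial of $E|_{V'}$ is positive on $[0,\infty)$. So it divides a non-zero polynomial $p_0$ with non-negative coefficients, and $p_0(E)V'=0$.

Let $r:=\dim V_\lambda$. By Lemma \ref{lem:cone} (3), $V_\lambda$ is a single Jordan block, generated by a vector $e$ with $(E-\lambda)^{r-1}e=L$. For any polynomial $\eta$,
\begin{equation}\label{eq:jordan}
\frac{E^m\eta(E)e}{\binom{m}{r-1}\lambda^{m-r+1}}\longrightarrow\eta(\lambda)L\qquad(m\to\infty).
\end{equation}

The cones $Y^\pm$ have non-empty interior, and $p_0(E)$ is invertible on $V_\lambda$. So there are $z^\pm\in p_0(E)Y^\pm$ whose $V_\lambda$-components are $\eta^\pm(E)e$, with $\deg\eta^\pm<r$ and $\eta^\pm(\lambda)\neq0$. Since $z^\pm\in\cS$ and $\cS$ is pointed, \eqref{eq:jordan} gives $\eta^\pm(\lambda)>0$.

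Adding a large multiple of $(t-\lambda)^{2r}$ to $\eta^\pm$ does not change $\eta^\pm(E)e$, and makes $\eta^\pm$ positive on $[0,\infty)$. Having done so, put
\[
y^\pm:=(1+E)^q\,\eta^\mp(E)\,z^\pm
\]
for a large $q$. These vectors satisfy \eqref{eq:oneside} by P\'olya's theorem. They have no $V'$-component, and they have the same $V_\lambda$-component $(1+E)^q\eta^+(E)\eta^-(E)e$. Now \eqref{eq:asymp} follows from \eqref{eq:jordan} and $\ell_i(L)>0$.

\smallskip
\noindent\textbf{Step 3: the two-sided bound.}
Put $\alpha_n^\pm:=\alpha_n(y^\pm)$ and
\[
A_n^\pm:=K|x|\pm T_n(y^\pm,x),\qquad A_n:=A^+_n+A^-_n.
\]
By \eqref{eq:oneside}, we can fix $K$ so that $A_n^\pm\geq0$ for all $n$ and $x$. Choose $n_1$ such that \eqref{eq:asymp} holds for $n\geq n_1$, and let $n\geq n_1$.

If $\epsilon(n)=-$, then $0\leq A^+_{n+1}=A^+_n-\alpha^+_n\delta_n$. If $\epsilon(n)=+$, then $0\leq A^-_{n+1}=A^-_n-\alpha^-_n\delta_n$. In either case,
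\begin{equation}\label{eq:delta}
c\lambda^m\delta_n\leq A_n.
\end{equation}
Consequently
\[
A_{n+1}=A_n+\epsilon(n)(\alpha^+_n-\alpha^-_n)\,\delta_n\leq\bigl(1+K(\kappa/\lambda)^m\bigr)A_n.
\]
The product of these factors converges, and $A_{n_1}\leq K|x|$. So $A_n\leq K|x|$ for all $n\geq n_1$, and \eqref{eq:delta} gives the lemma for these $n$. The finitely many remaining $\delta_n$ are continuous and homogeneous in $x$, hence bounded by $K|x|$. \qed

\subsection{Proof of Lemma \ref{lem:spec}}\label{sec:proof2}
Suppose that $\lambda$ is not simple. By Lemma \ref{lem:cone} (3), there is $v$ with $Ev=\lambda v+L$. Put $x:=L-sv$ with $s>0$ small. For $m\in\bZ$,
\[
E^mx=\lambda^m\bigl((1-sm/\lambda)L-sv\bigr).
\]
This lies in $\cD$ for all $m\leq0$. Hence $\phi^{-m}(x)=E^{-m}x\to0$ as $m\to\infty$, and $x\in\cS$ by Corollary \ref{cor:slow}. But the direction of $E^mx$ tends to that of $-L\notin\cS$, a contradiction. So $\lambda$ is simple. By the Perron--Frobenius theorem, no eigenvalue of modulus $\lambda$ has a non-trivial Jordan block. Thus $\|E^m\|\leq K\lambda^m$.

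Now suppose that $\lambda e^{\sqrt{-1}\theta}\neq\lambda$ is an eigenvalue, with a complex eigenvector $v$. By Lemma \ref{lem:cone} (3), $\theta/\pi$ is irrational. Write $\ell_i(v)/\ell_i(L)=r_ie^{\sqrt{-1}\theta_i}$ with $r_i\geq0$. The $r_i$ are not all zero because $\cS$ is pointed. Rescale $v$ so that $\max_ir_i=1$.

Let $n\geq3$ and $\delta:=\pi/(hn)$. The $hn$ angles $\theta_i+j\theta$, for $1\leq i\leq h$ and $0\leq j<n$, leave a gap of length at least $2\delta$ on the circle. So there is $\psi$ such that $\cos(\psi+\theta_i+j\theta)\geq-\cos\delta$ for all these $i$ and $j$. Put
\[
x:=L+\frac{1}{\cos\delta}\operatorname{Re}\bigl(e^{\sqrt{-1}\psi}v\bigr).
\]
Its norm is bounded independently of $n$, and
\[
\ell_i(E^jx)=\lambda^j\ell_i(L)\left(1+\frac{r_i\cos(\psi+\theta_i+j\theta)}{\cos\delta}\right)\qquad(j\geq0).
\]
Thus $E^jx\in\cD$ for $j<n$, so $k_j=0$ for $j<n$. By \eqref{eq:duhamel}, we get $|\phi^m(x)-E^mx|\leq K\lambda^{m-2n}$. Together with \eqref{eq:almost}, this gives
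\[
\lambda^{-m}\ell_i(E^mx)\geq-K\lambda^{-2n}\qquad(m\geq n).
\]
Choose $i$ with $r_i=1$, and let $m\to\infty$ along a sequence on which $\cos(\psi+\theta_i+m\theta)\to-1$. We obtain
\[
\frac{\pi^2}{2h^2n^2}\leq\frac{1}{\cos\delta}-1\leq K\lambda^{-2n},
\]
with $K$ independent of $n$. This is false for large $n$. \qed

\begin{thebibliography}{DWZ10}

\bibitem[BP94]{BP94}
A. Berman and R. J. Plemmons, \emph{Nonnegative matrices in the mathematical sciences}, Classics in Applied Mathematics \textbf{9}, SIAM, 1994.

\bibitem[Cao23]{Cao23}
P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[CFM26]{CFM26}
P. Cao, R. Fujita and K. Murakami, \emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[DWZ10]{DWZ10}
H. Derksen, J. Weyman and A. Zelevinsky, \emph{Quivers with potentials and their representations II: applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

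\bibitem[FLP]{FLP}
A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Thurston's work on surfaces}, Mathematical Notes \textbf{48}, Princeton University Press, 2012.

\bibitem[FG09]{FG09}
V. V. Fock and A. B. Goncharov, \emph{Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 865--930.

\bibitem[FZ07]{FZ07}
S. Fomin and A. Zelevinsky, \emph{Cluster algebras IV: coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[HLP]{HLP}
G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem[IK19]{IK19}
T. Ishibashi and S. Kano, \emph{Algebraic entropy of sign-stable mutation loops}, arXiv:1911.07587.

\bibitem[IK20a]{IK20a}
T. Ishibashi and S. Kano, \emph{A characterization of pseudo-Anosov mapping classes via tropical cluster transformations}, arXiv:2010.05214.

\bibitem[IK20b]{IK20b}
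T. Ishibashi and S. Kano, \emph{Sign stability of mapping classes on marked surfaces II: general case via reductions}, arXiv:2011.14320.

\bibitem[IK24]{IK24}
T. Ishibashi and S. Kano, \emph{Entropy of cluster DT transformations and the finite-tame-wild trichotomy of acyclic quivers}, arXiv:2403.01396.

\bibitem[Kan23]{Kan23}
S. Kano, \emph{Train track combinatorics and cluster algebras}, arXiv:2303.03190.

\bibitem[LS15]{LS15}
K. Lee and R. Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. \textbf{182} (2015), 73--125.

\bibitem[Mul16]{Mul16}
G. Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016), Paper 2.47.

\bibitem[NZ12]{NZ12}
T. Nakanishi and A. Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem[Th88]{Th88}
W. P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

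\end{thebibliography}

\end{document}
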